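\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ee}{\varepsilon}
\newcommand{\degg}{\leq_{\deg}}
\newcommand{\dege}{\leq_{\deg}^{\varepsilon}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\modd}{mod}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
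\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}

\begin{document}

\title[Symmetric degenerations in finite type]{Symmetric degenerations for representation-finite algebras: Hom-order and parity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study degenerations of orthogonal and symplectic representations of an arbitrary representation-finite algebra with involution. We find an obstruction for a degeneration of modules to be realized symmetrically: it is a parity condition attached to certain almost split sequences. We prove that it is the only obstruction once the multiplicities involved exceed a constant depending on the algebra. For representation-directed algebras we give an explicit constant, which is one in many cases. An example shows that the constant cannot be omitted.
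\end{abstract}

\maketitle

\section{Introduction}

For a finite dimensional algebra $A$, the module structures on a given vector space form an affine variety, in which the isomorphism classes are orbits. One writes $M\degg N$ if $N$ lies in the orbit closure of $M$. For representation-finite algebras this order was determined by Zwara \cite{Zw99}, after work of Riedtmann \cite{Rie} and Bongartz \cite{Bon}: two modules with the same composition factors satisfy $M\degg N$ if and only if the function
$$\delta(X)=\dim\Hom(X,N)-\dim\Hom(X,M)$$
is non-negative.

If $A$ has an anti-involution, one can consider modules with a compatible orthogonal ($\ee=1$) or symplectic ($\ee=-1$) form. These $\ee$-representations form a subvariety on which an orthogonal or symplectic group acts, and orbit closures define the symmetric degeneration order $\dege$. The orbits are intersections of ordinary orbits with this subvariety \cite{DW,MWZ}. Boos and Cerulli Irelli asked when the same is true for their closures. They showed that it is true for Dynkin quivers \cite{BCI} and false for a representation-finite algebra related to Borel orbits of $2$-nilpotent matrices \cite{BCI2}. For the split equioriented types, Boos, Cerulli Irelli, Fang and Fourier \cite{BCFF} described $\dege$ by ranks and by elementary moves, in order to study linear degenerations of symplectic flag varieties. Kinser, Lanini and Rajchgot \cite{KLR} related the Dynkin case to the Bruhat order on involutions. To our knowledge, no criterion has been proposed for a general representation-finite algebra.

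The aim of this paper is to give such a criterion. Let $M\degg N$ be $\ee$-representations. Call a short exact sequence \emph{admissible} if it stays exact under $\Hom(X,-)$ whenever $\delta(X)=0$, and let $\cC(M,N)$ be the closure of $N$ under admissible extensions and direct summands. This category has its own almost split sequences. Some of them are self-dual, and each of these has a sign. We call such a sequence \emph{skew} if its middle term carries a form of sign $-\ee$ for which the left term is Lagrangian. The pair $(M,N)$ is \emph{even} if $\delta(X)$ is even whenever $X$ is the right term of a skew almost split sequence of $\cC(M,N)$. It is \emph{$c$-large} if the non-zero multiplicities of indecomposables in $M$ and in $N$, and the non-zero values of $\delta$, are all at least $c$. Our first main result is the following (Theorem~\ref{Thm:Finite}).

\begin{thm*}
Let $A$ be a representation-finite algebra with involution.
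\begin{enumerate}
\item If $M\dege N$, then $M\degg N$ and $(M,N)$ is even.
\item There is a constant $c$, depending only on $A$, such that the converse holds for all $c$-large pairs.
\end{enumerate}
\end{thm*}

In particular, for every odd $k\geq c$ we have $M^k\dege N^k$ if and only if $M\degg N$ and $(M,N)$ is even. The proof also shows that the obstruction always disappears after adding a suitable common summand to $M$ and $N$ (Corollary~\ref{Cor:Virtual}).

The second main result makes the constant explicit. Let $h(A)$ be the maximal dimension of the space of invariant $\ee$-symmetric bilinear forms, possibly degenerate, on an indecomposable module.

\begin{thm*}
If $A$ is representation-directed, one can take $c=\max(1,2h(A)-1)$. In particular, if $h(A)\leq 1$, then $M\dege N$ if and only if $M\degg N$ and $(M,N)$ is even.
\end{thm*}

The last case contains all iterated tilted algebras of type $A$. Among them are the symmetric Dynkin quivers and the algebras describing pairs of isotropic flags. The parity condition in Proctor's description of the Bruhat order of type $D$ \cite{Pro} may be seen as the prototype of evenness.

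One might have expected $\dege$ and $\degg$ to agree for representation-directed algebras. We show that this fails for two independent reasons. There are pairs which are not even. There is also an algebra with $h(A)=2$ and a pair with $M^3\dege N^3$ but $M\not\dege N$. So the largeness hypothesis is necessary, and the bound $2h(A)-1$ is attained. For pairs which are not large, our criterion is only a necessary condition, and we do not give a complete one.

Some tools are taken from the ordinary theory. Admissible sequences and truncated lattices come from \cite{Zw99,Zw00}, the use of sums of almost split sequences from \cite{Rie}, and generic quotients by a leftmost summand from \cite{Bon}. The new points are the parity condition, and a cancellation theorem for the local branches of symmetric orbit closures (Proposition~\ref{Prop:Cancel}).

Section~\ref{Sec:Recall} collects the facts we need on degenerations and $\ee$-representations. In Section~\ref{Sec:Parity} we define evenness, state the two theorems and prove the first. The second is proved in Section~\ref{Sec:Directed}, and the examples are in Section~\ref{Sec:Examples}.

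\section{Algebras with self-duality}\label{Sec:Recall}

Throughout, $A$ is a representation-finite algebra over $\CC$, and modules are finite dimensional.

\subsection{Recollection: degenerations}

We write $[X,Y]=\dim\Hom(X,Y)$, and $[M]$ for the class of $M$ in the free abelian group on the set $\ind A$ of indecomposables. If $M$ and $N$ have the same composition factors, we put
$$\delta_{M,N}(X)=[X,N]-[X,M],\qquad X\in\ind A,$$
and extend it additively. It vanishes on projectives. By \cite{Zw99}, $M\degg N$ if and only if $\delta_{M,N}\geq0$.

For an exact sequence $\xi:0\to Y'\to E\to Y\to0$ we put $[\xi]=[Y']+[Y]-[E]$ and $\delta_\xi=\delta_{E,Y'\oplus Y}$. Then $\delta_\xi(X)=\dim F_\xi(X)$, where $F_\xi$ is the cokernel of $\Hom(-,E)\to\Hom(-,Y)$. Let $\alpha_X:0\to\tau X\to E_X\to X\to0$ be the almost split sequence ending in a non-projective $X$. A module is determined by the numbers $[X,-]$, by a theorem of Auslander. Therefore
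\begin{equation}\label{Eq:AR}
[N]-[M]=\sum_X\delta_{M,N}(X)\,[\alpha_X].
\end{equation}

Let $M\degg N$. A curve in the orbit closure of $M$, passing through $N$ and meeting the orbit, gives an $A\otimes R$-module $\cN$ which is free over $R=\CC[[t]]$, with special fibre $N$ and geometric generic fibre $M$. We call $\cN$ a \emph{lattice} for the degeneration and put $L_j=\cN/t^j\cN$.

\begin{lem}\label{Lem:Lattice}
For $X\in\ind A$ there are positive integers $a_1,\dots,a_{\delta_{M,N}(X)}$ and isomorphisms
$$\Hom(X,L_j)\cong(R/t^j)^{[X,M]}\oplus\bigoplus_i t^{\max(j-a_i,0)}R/t^jR,$$
compatible with the projections $L_{j+1}\to L_j$.
\end{lem}
\begin{proof}
Take a projective presentation $P_1\to P_0\to X\to0$. Then $\Hom(X,L_j)$ is the kernel of $\Hom(P_0,\cN)\to\Hom(P_1,\cN)$ modulo $t^j$. Put this map in Smith normal form. Its kernel has rank $[X,M]$, and its kernel modulo $t$ has dimension $[X,N]$.
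\end{proof}

\subsection{\texorpdfstring{$\ee$}{epsilon}-representations}

Fix a linear anti-involution $\sigma$ of $A$ and a sign $\ee$. We denote by $\nabla X$ the dual space of $X$, with the action $(a\zeta)(x)=\zeta(\sigma(a)x)$. We identify $\nabla\nabla X$ with $X$ by $\ee$ times the evaluation map. Applying $\nabla$ to \eqref{Eq:AR} gives, for non-projective $X$,
\begin{equation}\label{Eq:Dual}
\delta_{\nabla M,\nabla N}(X)=\delta_{M,N}(\nabla\tau X).
\end{equation}

A bilinear form on $X$ is \emph{invariant} if $\langle ax,y\rangle=\langle x,\sigma(a)y\rangle$. Such forms are the elements of $\Hom(X,\nabla X)$. Let $S(X)$ be the subspace of those with $\langle x,y\rangle=\ee\langle y,x\rangle$, and put
$$h(A)=\max\{\dim S(X)\mid X\in\ind A\}.$$
An \emph{$\ee$-representation} is a module $M$ with a non-degenerate form in $S(M)$. For a symmetric quiver this is the notion of \cite{BCI,BCFF}, with $\sigma$ sending an arrow to minus the dual arrow. We write $M\dege N$ if $N$ is a limit of $\ee$-representations isometric to $M$, on the underlying quadratic or symplectic space of $N$. In that case there is a lattice with a unimodular invariant $\ee$-symmetric form.

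Direct sums of $\ee$-representations are orthogonal, and $H(Y)=Y\oplus\nabla Y$ carries the hyperbolic form. For $u:T\to M$ we denote by $u^*:M\to\nabla T$ the adjoint map. If $u$ is an isotropic embedding, we write $u^\perp=\ker u^*$ and $Q(u)=u^\perp/u(T)$. This is again an $\ee$-representation.

We use the following standard facts \cite{DW,QSS,BCI}. They hold for every finite dimensional algebra with involution.
\begin{enumerate}
\item[(F1)] Isomorphic $\ee$-representations are isometric.
\item[(F2)] A module admits a structure of $\ee$-representation if and only if it is self-dual and every self-dual indecomposable without such a structure occurs in it with even multiplicity.
\item[(F3)] The group $\Isom(M)$ of $A$-linear isometries is an extension of a product of general linear, symplectic and orthogonal groups, acting on the multiplicity spaces, by a unipotent group. Hence the subgroup $\Isom(M)$ meets every component of $\Isom(M^k)$.
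\item[(F4)] If $u:T\to M$ is an isotropic embedding, then $M\dege H(T)\oplus Q(u)$.
\end{enumerate}
Clearly $Y\degg Y'$ implies $H(Y)\dege H(Y')$. By (F1), $M\degg N$ therefore implies $M^2\dege N^2$ for $\ee$-representations.

The functor $\nabla$ induces a linear involution of $\Ext^1(X,\nabla X)$. The class of
$$0\to\nabla X\stackrel{i}{\to}E\stackrel{p}{\to}X\to0$$
is fixed if and only if $E$ is an $\ee$-representation for a form with $\langle i\zeta,e\rangle=\zeta(pe)$. Indeed, an equivalence with the dual sequence is an isomorphism $E\to\nabla E$, and one averages it with its dual. In the same way, the class is sent to its negative if and only if $E$ has such a form of sign $-\ee$.

\section{The parity condition}\label{Sec:Parity}

\subsection{The category of a degeneration}

Let $M\degg N$ and $\delta=\delta_{M,N}$. An exact sequence $\xi$ is \emph{admissible} if $\delta_\xi(X)=0$ for all $X\in\ind A$ with $\delta(X)=0$. The admissible sequences form an exact structure, given by a subfunctor $\cE$ of $\Ext^1$ \cite{AS}. Let $\cC=\cC(M,N)$ be the smallest full subcategory containing $N$ and closed under admissible extensions and direct summands. It depends only on the set of summands of $N$ and on the support of $\delta$. If $M$ and $N$ are self-dual, then $\cE$ and $\cC$ are stable under $\nabla$, by \eqref{Eq:Dual}.

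\begin{lem}\label{Lem:Category}
\begin{enumerate}
\item For every lattice, the sequences $0\to L_i\to L_{i+j}\to L_j\to0$ are admissible, and all $L_j$ lie in $\cC$.
\item There is an admissible sequence $0\to L\to L\oplus M\to N\to0$ with terms in $\cC$.
\item A module lies in $\cC$ if and only if it is a summand of some $L$ with $M^j\degg L\degg N^j$, for some $j$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) follows from Lemma~\ref{Lem:Lattice} and $L_1=N$. For large $j$ the same lemma gives $[X,L_{j+1}]=[X,L_j]+[X,M]$ for all $X$. So $L_{j+1}\cong L_j\oplus M$, which proves (2).

If $M^j\degg L\degg N^j$, then $\delta_{L,N^j}\leq j\delta$, and (2) gives $L\in\cC(L,N^j)\subseteq\cC$. Conversely, the summands of such modules $L$ form an additive class containing $N$. Let $\xi:0\to Y'\to E\to Y\to0$ be admissible, with $M^j\degg Y'\oplus Y\oplus L'\degg N^j$. For large $i$ we have $\delta_\xi\leq i\delta$. Then $M^{j+i}\degg E\oplus L'\oplus N^i\degg N^{j+i}$ by Zwara's theorem. So this class is closed under admissible extensions.
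\end{proof}

By (3) and \eqref{Eq:AR}, the indecomposables of $\cC$ can be found by solving linear inequalities on the Auslander--Reiten quiver of $A$.

From now on $M$ and $N$ are $\ee$-representations. Let $(\cD,\cE)$ denote either $\cC$ with the admissible sequences, or $\modd A$ with all exact sequences. This is an exact category with finitely many indecomposables. Hence every indecomposable $X\in\cD$ with $\cE(X,\cD)\neq0$ is the right term of an almost split sequence of $\cD$,
$$\xi_X:\ 0\to\tau_\cD X\to E\to X\to0,$$
see \cite{En}. It resolves the simple functor on $\cD$ supported at $X$, and its class is unique up to a scalar. Moreover:
\begin{equation}\label{Eq:Push}
\text{every non-zero class in $\cE(X,Y)$, $Y\in\cD$, has $\xi_X$ as a pushout.}
\end{equation}
The dual of $\xi_X$ is the almost split sequence ending in $X^\dagger=\nabla\tau_\cD X$. If $X^\dagger\cong X$, the class $\xi_X$ spans a canonical line in $\cE(X,\nabla X)$, so $\nabla\xi_X=\pm\xi_X$.

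\begin{definition}
The sequence $\xi_X$ is \emph{skew} if $X^\dagger\cong X$ and $\nabla\xi_X=-\xi_X$. The pair $M\degg N$ is \emph{even} if $\delta(X)$ is even for every skew almost split sequence $\xi_X$ of $\cC(M,N)$. It is \emph{$c$-large} if the multiplicities of the indecomposables in $M$ and in $N$, and the values of $\delta$ on $\ind A$, are either zero or at least $c$.
\end{definition}

\subsection{Main results}

\begin{thm}\label{Thm:Finite}
Let $A$ be a representation-finite algebra with involution.
\begin{enumerate}
\item If $M^k\dege N^k$ for some odd $k$, then $M\degg N$ and $(M,N)$ is even.
\item There is a constant $c=c(A)$ such that $M\dege N$ for every $c$-large even pair $M\degg N$.
\end{enumerate}
\end{thm}

\begin{thm}\label{Thm:Directed}
If $A$ is representation-directed, then $c=\max(1,2h(A)-1)$ has the property of Theorem~\ref{Thm:Finite}(2).
\end{thm}

\subsection{Proof of Theorem~\ref{Thm:Finite}}

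\begin{prop}\label{Prop:Necessary}
If $M\dege N$ and $\xi_X$ is a skew almost split sequence of $\cD$, then $\delta(X)$ is even.
\end{prop}
\begin{proof}
Take a lattice $\cN$ with a unimodular form. The coefficient of $t^{j-1}$ in this form makes $L_j$ an $\ee$-representation, on which $t$ is self-adjoint. Fix $j$ larger than the integers $a_i$ of Lemma~\ref{Lem:Lattice}, and put $L=L_j$. Let $\eta\in\cE(L,L)$ be the class of
$$0\to L\to L_{2j}\to L\to0.$$
Its left term is Lagrangian in $L_{2j}$, so $\nabla\eta=\eta$ when $L$ is identified with $\nabla L$. Also $t\eta=\eta t$.

Since $\xi_X$ is skew, there is a linear form $\tr$ on $\cE(X,\nabla X)$ with $\tr\circ\nabla=-\tr$ and $\tr(\xi_X)=1$. For $f,g\in\Hom(X,L)$ put
$$\omega(f,g)=\tr(g^*\eta f).$$
We have $\nabla(g^*\eta f)=f^*\eta g$. So $\omega$ is alternating, and $t$ is self-adjoint for it. Every map $L\to\nabla X$ is of the form $g^*$. By \eqref{Eq:Push}, the radical of $\omega$ is therefore $\{f\mid\eta f=0\}$, and $\omega$ is a symplectic form on $D=F_\eta(X)$.

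The form $\omega(t\,\cdot,\cdot)$ is also alternating. Thus $\dim D$ and $\dim tD$ are even. By Lemma~\ref{Lem:Lattice} we have $D\cong\bigoplus_iR/t^{a_i}$. Hence $\delta(X)=\dim D-\dim tD$ is even.
\end{proof}

\begin{prop}\label{Prop:Catalyst}
Let $M\degg N$, and suppose that $\delta(X)$ is even for every skew almost split sequence $\xi_X$ of $\cD$. Then $M\oplus H(Y)\dege N\oplus H(Y)$ for some $Y\in\cD$.
\end{prop}
\begin{proof}
Let $\xi$ be the sequence of Lemma~\ref{Lem:Category}(2). It gives a projective resolution of the functor $F_\xi$ on $\cD$. The simple functor at $X$ occurs $\delta(X)$ times in $F_\xi$. If it occurs, then $\cE(X,\cD)\neq0$, so it is resolved by $\xi_X$. Euler characteristics of projective resolutions are additive, and so
$$[N]-[M]=\sum_X\delta(X)[\xi_X].$$
The classes $[\xi_X]$ are linearly independent, since on $\cD$ the function $\delta_{\xi_X}$ is the indicator function of $X$. Applying $\nabla$ we get $\delta(X^\dagger)=\delta(X)$.

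By the hypothesis, the sum can thus be split into terms $[\xi_X]+[\nabla\xi_X]$, and terms $[\xi_X]$ with $\nabla\xi_X=\xi_X$. Let $E$ be the middle term of $\xi_X$. In the first case $H(E)\dege H(X\oplus\tau_\cD X)$. In the second case $E$ is an $\ee$-representation, and $E\dege H(X)$ by (F4). Adding up, we find $Y\in\cD$ and $P\dege H(Y)$ with $[H(Y)]-[P]=[N]-[M]$. By (F1),
\[M\oplus H(Y)\cong N\oplus P\dege N\oplus H(Y).\qedhere\]
\end{proof}

\begin{cor}\label{Cor:Virtual}
Let $M$ and $N$ be $\ee$-representations with the same composition factors.
\begin{enumerate}
\item $\delta_{M,N}(X)$ is even for every skew almost split sequence $\alpha_X$ of $\modd A$.
\item $M\degg N$ if and only if $M\oplus H(Y)\dege N\oplus H(Y)$ for some module $Y$.
\end{enumerate}
\end{cor}
\begin{proof}
A simple submodule is either isotropic or non-degenerate. By (F4) and induction, $M$ and $N$ degenerate symmetrically to the same semisimple representation $N'$. Since $\delta_{M,N}=\delta_{M,N'}-\delta_{N,N'}$, part (1) follows from Proposition~\ref{Prop:Necessary}. Part (2) follows from (1), Proposition~\ref{Prop:Catalyst} and Zwara's theorem.
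\end{proof}

\begin{cor}\label{Cor:Odd}
If $M\degg N$ is even, then $M^k\dege N^k$ for some odd $k$.
\end{cor}
\begin{proof}
Take $Y\in\cC$ as in Proposition~\ref{Prop:Catalyst}. By Lemma~\ref{Lem:Category}(3), it is a summand of some $L$ with $M^j\degg L\degg N^j$. Then
\[M\oplus H(M^j)\dege M\oplus H(L)\dege N\oplus H(L)\dege N\oplus H(N^j),\]
so $k=2j+1$ works.
\end{proof}

We can now prove the theorem. We have $\delta_{M^k,N^k}=k\delta$ and $\cC(M^k,N^k)=\cC(M,N)$. So (1) follows from Zwara's theorem and Proposition~\ref{Prop:Necessary}.

For (2), define the \emph{type} of a pair to consist of the sets of summands of $M$ and of $N$, their multiplicities modulo $2$, and the support of $\delta$. There are finitely many types, and passing to an odd multiple does not change the type. By Corollary~\ref{Cor:Odd}, in each type containing an even pair we can choose a pair $M'\dege N'$. Let $c$ bound all multiplicities and all values of $\delta$ of the chosen pairs.

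Let $(M,N)$ be even and $c$-large, and let $(M',N')$ be the chosen pair of its type. Then $M\cong M'\oplus M''\oplus M''$ and $N\cong N'\oplus N''\oplus N''$, where $M''$ and $N''$ are self-dual and $\delta_{M'',N''}\geq0$. Hence
$$M\cong M'\oplus H(M'')\dege N'\oplus H(N'')\cong N.$$
This completes the proof of Theorem~\ref{Thm:Finite}.

\section{Proof of Theorem~\ref{Thm:Directed}}\label{Sec:Directed}

In this section $A$ is representation-directed: there is no cycle of non-zero non-invertible maps between indecomposables. In particular $\End(X)=\CC$ for $X\in\ind A$. We put $c=\max(1,2h(A)-1)$ and use the Euclidean topology.

The idea is to divide the degeneration $M^k\dege N^k$ of Corollary~\ref{Cor:Odd} by $k$. We remove $\delta$ from the two ends of the Auslander--Reiten quiver, one pair of almost split sequences at a time, and keep track of the local branches of the orbit closure.

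\subsection{Branches}

For a linear isometry $\psi:N\to M$, not assumed $A$-linear, let $\psi^*M$ be the module structure of $M$ transported to the space $N$. We measure the distance between module structures by Hilbert--Schmidt norms on a basis of $A$, and put
$$\cF_r=\{\psi\mid\ \|\psi^*M-N\|<r\},\qquad \cB(M,N)=\varprojlim_{r\to0}\pi_0(\cF_r).$$
The elements of $\cB(M,N)$ are called \emph{branches}. They do not depend on the norms. The sets $\cF_r$ are semi-algebraic, so each $\pi_0(\cF_r)$ is finite. Therefore $M\dege N$ if and only if $\cB(M,N)\neq\emptyset$. The group $\Isom(M)$ acts on the branches through its component group, and the direct sum of isometries defines a map
$$+:\cB(M,N)\times\cB(M',N')\to\cB(M\oplus M',N\oplus N').$$
We write $\cB_k=\cB(M^k,N^k)$ and prove the following statement.

\begin{prop}\label{Prop:Cancel}
Let $M\degg N$. Suppose that the multiplicities in $M$ and the values of $\delta$ are zero or at least $c$. Then for all $\beta\in\cB_{k+1}$ and $\beta'\in\cB_k$ there is $\beta_1\in\cB_1$ with $\beta=\beta_1+\beta'$.
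\end{prop}

This implies Theorem~\ref{Thm:Directed}. Indeed, for an even pair Corollary~\ref{Cor:Odd} gives an even $k$ with $\cB_{k+1}\neq\emptyset$, and $\cB_k\neq\emptyset$ because $k$ is even.

Suppose now that $N=H(T)\oplus N_1$. Let $\cG_r(T,M)$ be the space of pairs $(u,\psi_1)$, where $u:T\to M$ is an isotropic embedding of modules and $\psi_1:N_1\to Q(u)$ is a linear isometry with $\|\psi_1^*Q(u)-N_1\|<r$.

\begin{lem}\label{Lem:Branches}
If $\delta(T)=0$, there is a bijection $\cB(M,N)\cong\varprojlim\pi_0\,\cG_r(T,M)$. It is compatible with direct sums and with the action of $\Isom(M)$.
\end{lem}
\begin{proof}
Let $\cF^T_r\subseteq\cF_r$ consist of those $\psi$ whose restriction to $T$ is $A$-linear. We first compare $\cF_r^T$ with $\cF_r$.

Let $\mu$ run through the points near $N$ of the symmetric orbit closure of $M$. Then $[T,M]\leq[T,\mu]\leq[T,N]$, so the spaces $\Hom(T,\mu)$ form a vector bundle. The map $\Hom(T,N)\to S(T)$, $u\mapsto u^*u$, is a submersion at the inclusion $j:T\to N$. Project $j$ orthogonally to $\Hom(T,\mu)$ and correct it by the implicit function theorem. This gives a continuous family of isotropic embeddings $u_\mu:T\to\mu$, with $u_\mu=j$ whenever $j$ is $A$-linear for $\mu$.

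By Witt's theorem there are linear isometries $\kappa_\mu$ of $N$, depending continuously on $\mu$, with $\kappa_\mu j=u_\mu$ and with $\kappa_\mu=1$ if $u_\mu=j$. Given $r$, for small $r'$ the map $\psi\mapsto\psi\kappa_{\psi^*M}$ sends $\cF_{r'}$ to $\cF^T_r$. It is the identity on $\cF^T_{r'}$, and it is homotopic to the inclusion inside $\cF_r$. Hence $\cB(M,N)=\varprojlim\pi_0(\cF_r^T)$.

Next, choose the norm so that $T$, $N_1$ and $\nabla T$ are mutually perpendicular. A linear isometry $\psi$ which is $A$-linear on $T$ induces a pair $(u,\psi_1)$. The structure $\psi^*M$ is block triangular, with diagonal blocks $T$, $\psi_1^*Q(u)$ and $\nabla T$. The space $\widetilde\cG_r$ of those $\psi$ which induce a point of $\cG_r(T,M)$ is a bundle over $\cG_r(T,M)$ with affine spaces as fibres.

Rescaling $T$ and $\nabla T$ by inverse factors multiplies the off-diagonal blocks by $t$ and $t^2$. For $0<t\leq1$ this preserves $\cF^T_r$, and for small $t$ it moves any compact subset of $\widetilde\cG_r$ into $\cF_r^T$. So $\pi_0(\cF^T_r)=\pi_0(\widetilde\cG_r)=\pi_0\,\cG_r(T,M)$. The maps inducing these bijections respect direct sums and isometries of $M$.
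\end{proof}

We always take $r$ so small that, by semicontinuity,
\begin{equation}\label{Eq:Semi}
[X,Q(u)]\leq[X,N_1]\quad\text{for all $X\in\ind A$ and $(u,\psi_1)\in\cG_r(T,M)$.}
\end{equation}
If $\delta(X)=0$, a count of dimensions then shows that $\Hom(X,-)$ is exact on
\begin{equation}\label{Eq:TwoSeq}
0\to T\to u^\perp\to Q(u)\to0\quad\text{and}\quad 0\to u^\perp\to M\to\nabla T\to0.
\end{equation}

Call an isotropic embedding $u$ \emph{regular} if $u^*$ induces a surjection $\Hom(T,M)\to\Hom(T,\nabla T)$. The regular ones form a smooth variety $\cI(T,M)$ of codimension $\dim S(T)$ in $\Hom(T,M)$. Its tangent space at $u$ consists of the $\dot u$ such that $u^*\dot u$ has no component in $S(T)$. By regularity, a tangent vector given on a direct summand of $T$ can be completed on a complement. So restriction to a direct summand is a submersion.

If $\delta(T)=0$, all $u$ occurring in $\cG_r(T,M)$ are regular, by \eqref{Eq:TwoSeq}. In this case $\cG_r(T,M)$ is a complex manifold, and its projection to $\cI(T,M)$ is open.

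\subsection{Two lemmas}

\begin{lem}\label{Lem:Shift}
Let $0\to T_0\to T\stackrel{p}{\to}Y\to0$ be exact, and suppose that every map $T_0\to M\oplus\nabla Y$ extends to $T$. Consider the isotropic embeddings
$$u=(f,p,e):T\to M\oplus Y\oplus\nabla Y.$$
Then $u\mapsto u_0=f|_{T_0}$ maps them onto the isotropic embeddings $T_0\to M$. This map has a continuous section and connected fibres, and there is a canonical isometry $Q(u)\cong Q(u_0)$.
\end{lem}
\begin{proof}
The map $u$ is isotropic if and only if
\begin{equation}\label{Eq:Iso}
\langle fx,fy\rangle+e(x)(py)+\ee\, e(y)(px)=0\qquad(x,y\in T).
\end{equation}
Then $u_0$ is isotropic. If $x\in T_0$ and $fx=0$, then \eqref{Eq:Iso} gives $e(x)=0$. So $u$ is injective if and only if $u_0$ is.

Every class in $Q(u)$ has a representative $(m,0,\zeta)$, unique modulo $u(T_0)$. Such a vector lies in $u^\perp$ if and only if $\langle m,fy\rangle+\zeta(py)=0$ for all $y$. This has a solution $\zeta$ exactly when $m\in u_0^\perp$, and the solution is unique. Hence $Q(u)\cong Q(u_0)$.

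Conversely, let $u_0$ be given and choose an extension $f$. The pairing $-\langle fx,fy\rangle$ on $T_0\times T$ defines a map $T_0\to\nabla Y$. Extend it to $e_0:T\to\nabla Y$. For $e=e_0$, the left side of \eqref{Eq:Iso} is the pullback of some $s\in S(Y)$, and $e=e_0-\frac12 sp$ is a solution. The extensions can be chosen linearly. The possible $f$ form an affine space, and for each of them so do the solutions $e$.
\end{proof}

The next lemma is well known; we include the short proof.

\begin{lem}\label{Lem:Irreducible}
If there is an irreducible map between indecomposables $X\to Y$, then $[X,Y]=1$.
\end{lem}
\begin{proof}
By duality we may assume that the irreducible maps $X\to Y$ are injective. If $[X,Y]\geq2$, there are infinitely many of them up to scalars. So two non-proportional ones have isomorphic cokernels $p,p':Y\to C$. By \cite[Lemma IV.1.7]{ASS}, one of $p,p'$ is the other composed with an endomorphism of $Y$, that is, with a scalar. The two maps then have the same image. As $\End(X)=\CC$, they are proportional, a contradiction.
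\end{proof}

Choose real numbers $\hgt_0(X)$, $X\in\ind A$, which are linearly independent over $\mathbb Q$ and increase strictly along non-zero non-invertible maps. Put
$$\hgt(X)=\hgt_0(X)-\hgt_0(\nabla X),\qquad v(X)=\hgt(X)+\hgt(\tau X),$$
the latter for non-projective $X$. Both functions increase strictly along irreducible maps. We have $v(\nabla\tau X)=-v(X)$, and $v(X)=0$ if and only if $\tau X\cong\nabla X$.

We prove Proposition~\ref{Prop:Cancel} by induction on $\sum_X\delta(X)$, in two cases.

\subsection{The case where \texorpdfstring{$v$}{v} vanishes on the support of \texorpdfstring{$\delta$}{delta}}

Here every $X$ in the support has $\tau X\cong\nabla X$ and positive height, and there is no irreducible map between two such modules. By \eqref{Eq:AR} and (F2), there is an $\ee$-representation $N_2$ with
$$N\cong N_2\oplus\bigoplus_XH(X)^{\delta(X)},\qquad M\cong N_2\oplus\bigoplus_XE_X^{\delta(X)}.$$
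If $\alpha_X$ is not skew, then $E_X\dege H(X)$. If it is skew, then $\delta(X)$ is even by Corollary~\ref{Cor:Virtual}(1), and $E_X^2\cong H(E_X)\dege H(X)^2$. Thus $\cB_1\neq\emptyset$.

\medskip
\noindent\textit{Claim.} $\Isom(M)$ acts transitively on $\cB(M,N)$.

\begin{proof}
Write $N=H(T)\oplus N_1$, where the summands of $T$ have negative height and those of $N_1$ have height zero. Then $\delta(T)=\delta(N_1)=0$. Moreover $\Ext^1(N_1,N_1)=0$, so the orbit of $N_1$ is open. By Lemma~\ref{Lem:Branches} and (F1), every branch is therefore represented by a pair $(u,\psi_1)$ with $\psi_1$ an $A$-linear isometry.

By \eqref{Eq:TwoSeq}, $\psi_1$ lifts to an isometric embedding $N_1\to u^\perp$. Hence $M=N_1\oplus M_T$, where $u(T)$ is Lagrangian in $M_T$. The sequence
$$\xi:0\to T\to M_T\to\nabla T\to0$$
has $\delta_\xi=\delta$. The functor $F_\xi$ vanishes on irreducible maps, so it is semisimple. Its projective resolution given by $\xi$ is then the sum of the minimal one and trivial complexes. In other words, $\xi$ is the sum of the $\alpha_X^{\delta(X)}$ and a split sequence.

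So the isomorphism class of the complex $\xi$ does not depend on $u$. Three-term complexes are modules over an algebra with involution, and by (F1) the isometry class of $\xi$ does not depend on $u$ either. Thus $\Isom(M)\times\Aut(T)$ is transitive on the pairs $(u,\psi_1)$ considered. The claim follows because $\Aut(T)$ is connected.
\end{proof}

Choose $\beta_0\in\cB_1$. The claim for $(M^{k+1},N^{k+1})$ gives $\beta=\gamma(\beta_0+\beta')$ with $\gamma\in\Isom(M^{k+1})$. By (F3) we may take $\gamma\in\Isom(M)$. Then $\beta_1=\gamma\beta_0$ is the required branch.

\subsection{The inductive step}

Otherwise, let $Z$ minimize $v$ on the support of $\delta$. Then $v(Z)<0$, by \eqref{Eq:Dual}. Put $a=\delta(Z)$, and write $\alpha_Z$ as
$$0\to U\to E\stackrel{\pi}{\to}Z\to0,\qquad E=\bigoplus_iE_i,$$
with $E_i$ indecomposable. By minimality, $\delta(U)=\delta(E)=0$. As $v(Z)<0$, the module $U$ is isomorphic neither to $\nabla U$ nor to $\nabla Z$.

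Let $b$ be the multiplicity of $U$ in $M$. By \eqref{Eq:AR}, its multiplicity in $N$ is $a+b$. Write
$$M=\overline M\oplus H(U^b),\qquad N=H(U^{a+b})\oplus N_1,$$
and define
$$M'=\overline M\oplus H(Z^a),\qquad N'=H(E^a)\oplus N_1.$$
Then $\delta_{M',N'}$ is obtained from $\delta$ by replacing the values at $Z$ and at $\nabla U$, both equal to $a$, by zero. The pair $(M',N')$ again satisfies the hypothesis of Proposition~\ref{Prop:Cancel}.

By Lemma~\ref{Lem:Branches}, the branches of $(M',N')$ are given by the components of $\cG_r(E^a,M')$. By Lemma~\ref{Lem:Irreducible}, the $Z^a$-component of a map $u:E^a\to M'$ is a collection of $a\times a$ matrices $g_i$, one for each $E_i$. Call a branch \emph{good} if no $\det g_i$ vanishes identically on it. The same definitions apply to multiples of $(M',N')$, whose sets of branches we denote by $\cB'_k$.

\begin{lem}\label{Lem:Good}
There are injections $\iota:\cB_k\to\cB'_k$, compatible with sums, whose images are the good branches.
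\end{lem}
\begin{proof}
We treat $k=1$; the constructions below commute with direct sums. By Lemma~\ref{Lem:Branches}, $\cB_1$ is computed by $\cG_r(U^{a+b},M)$.

For a point of this space, the component $U^{a+b}\to U^b$ of $u$ is surjective. Otherwise $U$ would be a summand of the cokernel $C$ of $u$, and would have multiplicity greater than $a+b$ in $L=U^{a+b}\oplus C$. But $0\leq\delta_{L,N}\leq\delta$ by \eqref{Eq:Semi}. So \eqref{Eq:AR} shows that this multiplicity is $a+b-\delta_{L,N}(Z)$, a contradiction.

The surjections $U^{a+b}\to U^b$ form one orbit of $\GL_{a+b}$, with connected stabilizer. We may thus fix this component of $u$ without changing $\pi_0$. Lemma~\ref{Lem:Shift}, applied to a split sequence, gives
$$\pi_0\,\cG_r(U^{a+b},M)=\pi_0\,\cG_r(U^a,\overline M).$$

Let $\cG_r^\circ\subseteq\cG_r(E^a,M')$ be the open set where all $g_i$ are invertible. It is the product of $\prod_i\GL_a$ with the subspace where the $Z^a$-component of $u$ equals $\pi^a$. Since $U$ is not a summand of $\overline M\oplus\nabla Z^a$, every map from $U^a$ to this module extends to $E^a$. Lemma~\ref{Lem:Shift} gives
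$$\pi_0\,\cG_r(U^a,\overline M)=\pi_0(\cG_r^\circ).$$
Finally, $\cG_r^\circ$ is the complement of an analytic subset in a complex manifold. So it meets each component in a set which is either empty, or connected and dense.
\end{proof}

The key point is that a branch can fail to be good only for a reason of parity.

\begin{lem}\label{Lem:Key}
Let $\beta_1'\in\cB_1'$ be a branch which is not good. Then there is an index $i$ such that the corank of $g_i$ modulo $2$ is constant on each branch of each $\cB'_k$, and is odd on $\beta_1'$.
\end{lem}
\begin{proof}
Choose $i$ with $\det g_i=0$ on $\beta'_1$. Put $X=E_i$, $S=S(X)$, $s=\dim S$ and $W=\Hom(X,M')$. Write the elements of $W$ as $w=(f,g,e)$, with $f\in\Hom(X,\overline M)$, $g\in\CC^a$ and $e\in\Hom(X,\nabla Z)^a$. Each $\phi\in S^*$ defines a symmetric bilinear form on $W$,
$$B_\phi(w,w')=\phi(w^*w'+w'^*w)=\overline B_\phi(f,f')+\ell_\phi(e)\cdot g'+\ell_\phi(e')\cdot g.$$
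Here $\ell_\phi$ is a linear form on $\Hom(X,\nabla Z)$, applied to each coordinate. Let
$$K=\{\phi\in S^*\mid\overline B_\phi=0\}.$$
The rank of $\overline B_\phi$ is the rank of a pairing $\Hom(X,\overline M)\times\Hom(\overline M,\nabla X)\to\CC$, given by composition followed by a linear form. It is additive over the summands of $\overline M$. So it is at least $c$ for $\phi\notin K$.

For $u\in\cI(E^a,M')$ and $x\in\CC^a$, let $u(x)=(f_x,g_ix,e_x)\in W$ be the restriction of $u$ to the corresponding copy of $X$ in $X^a$. Regularity of $u$ implies that
\begin{equation}\label{Eq:Inj}
\CC^a\otimes S^*\to W^*,\quad x\otimes\phi\mapsto B_\phi(u(x),-),\quad\text{is injective.}
\end{equation}
For $x\neq0$ the map $u\mapsto u(x)$ is a submersion to $\cI(X,M')$, which has codimension $s$ in $W$.

Consider the set
$$\Sigma=\{(f,0,e)\in W\mid\overline B_\phi(f,-)=0\text{ for some }\phi\notin K\}.$$
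Its codimension in $W$ is at least $a+c-(s-1)$. So its intersection with $\cI(X,M')$ has codimension at least $a+c-2s+1\geq a$ there. The lines in $\CC^a$ depend on $a-1$ parameters. Hence a general $u$ satisfies $u(x)\notin\Sigma$ for all $x\neq0$.

The projection to $\cI(E^a,M')$ is open. We can therefore choose such a $u$ on $\beta_1'$, near which the corank $d>0$ of $g_i$ is constant. Let $0\neq x\in\ker g_i$ and $\lambda\in(\im g_i)^\perp$. As the corank is constant, $\lambda\cdot\dot g_ix=0$ for every tangent vector $\dot u$. Since $u\mapsto u(x)$ is a submersion, the linear form $w'\mapsto\lambda\cdot g'$ vanishes on the tangent space of $\cI(X,M')$ at $u(x)$. It is thus equal to $B_\phi(u(x),-)$ for a unique $\phi\in S^*$. In particular $\overline B_\phi(f_x,-)=0$, and $\phi\in K$ because $u(x)\notin\Sigma$. The map $\lambda\mapsto\phi$ is linear and injective, so $d\leq\dim K$.

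On the other hand, for $x\in\ker g_i$ and $\phi\in K$ we have $B_\phi(u(x),w')=\ell_\phi(e_x)\cdot g'$. Since $u$ is isotropic, $\ell_\phi(e_x)\in(\im g_i)^\perp$. By \eqref{Eq:Inj} we obtain an injection $\ker g_i\otimes K\to(\im g_i)^\perp$, so $d\dim K\leq d$. We conclude that $d=\dim K=1$.

Fix $0\neq\phi\in K$. The form $\overline B_\phi$ also vanishes for all multiples of $\overline M$. For every $k$ and every regular $u:E^{ka}\to M'^k$, the map
$$\CC^{ka}\to\CC^{ka}\oplus\CC^{ka},\qquad x\mapsto(g_ix,\ell_\phi(e_x)),$$
is injective by \eqref{Eq:Inj}. Its image is maximal isotropic for the hyperbolic quadratic form. The corank of $g_i$ is the dimension of the intersection of this image with $0\oplus\CC^{ka}$, and the parity of this dimension is locally constant.
\end{proof}

We now finish the proof of Proposition~\ref{Prop:Cancel}. By induction there is $\beta_1'\in\cB'_1$ with
$$\iota\beta=\beta_1'+\iota\beta'.$$
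Suppose that $\beta_1'$ is not good, and take $i$ as in Lemma~\ref{Lem:Key}. The corank of $g_i$ is additive under direct sums. It is odd on $\beta_1'$, and it is even on the good branches $\iota\beta$ and $\iota\beta'$. This is a contradiction.

So $\beta_1'=\iota\beta_1$ for some $\beta_1\in\cB_1$, and $\beta=\beta_1+\beta'$ because $\iota$ is injective. The proof of Theorem~\ref{Thm:Directed} is complete.

\begin{rem}
For an iterated tilted algebra of type $A$, the Hom-spaces between indecomposables have dimension at most one. So Theorems~\ref{Thm:Finite} and~\ref{Thm:Directed} describe $\dege$ completely for these algebras. In these terms, the theorem of \cite{BCI} says that every degeneration between $\ee$-representations of a Dynkin quiver is even.
\end{rem}

\section{Two examples}\label{Sec:Examples}

Let $\ee=1$, and let $A$ be given by the symmetric quiver
$$
\xymatrix@R=8pt{
2\ar[r]&\omega\ar[r]\ar[dr]&2^*\\
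1\ar[ur]\ar[dr]&&1^*\\
3\ar[r]&\omega'\ar[r]\ar[ur]&3^*
}
$$
in which all paths from $i$ to $i^*$ are zero, for $i=1,2,3$. An orthogonal representation consists of quadratic spaces $V,V'$ at $\omega,\omega'$, and maps
$$L\to V,\qquad L\to V',\qquad K\to V,\qquad K'\to V'$$
with isotropic images, where $L,K,K'$ are the spaces at $1,2,3$.

The algebra $A$ is gentle and has no bands. Every string $X$ passes through each vertex at most once, and shares at most the vertices $\omega,\omega'$ with $\nabla X$. Hence $h(A)\leq2$.

A non-zero map from a string through $1$ to a string not through $1$ ends in one of the simple injectives at $2$ and $3$, and no string passes through both $1$ and $1^*$. So a cycle of non-zero non-invertible maps would avoid one of the vertices $1$ and $1^*$. Deleting either vertex leaves a gentle algebra on a tree, which is representation-directed. Thus $A$ is representation-directed.

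\subsection{A pair which is not even}

Take $V'=K'=0$ and $\dim V=2$, and let $L$ and $K$ be isotropic lines in $V$. In $M$ the two lines are different, and in $N$ they coincide. Then
$$M=(1\to\omega\to2^*)\oplus(2\to\omega\to1^*),\qquad N=X\oplus\nabla X,$$
where $X=(1\to\omega\leftarrow2)$.

Over the support algebra, the summands of $M$ are projective-injective, $\nabla X$ is projective and $X$ is injective. The space $\Ext^1(X,\nabla X)$ is spanned by a sequence
$$0\to\nabla X\to M\to X\to0.$$
So $M\degg N$, the category $\cC(M,N)$ consists of the sums of summands of $M\oplus N$, and this sequence is almost split in it. It is skew, because $\nabla X$ is Lagrangian when $V$ is given a symplectic form. Since $\delta(X)=1$, no odd multiple of $M$ degenerates symmetrically to the same multiple of $N$. Here evenness expresses that the dimension of the intersection of two maximal isotropic subspaces has constant parity.

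\subsection{An even pair which does not degenerate}

Take $\dim L=2$ and $V=V'=L\oplus L^*$, with the hyperbolic form and the standard embeddings of $L$. Take $K=K'=\CC$. A representation with these data is a pair of isotropic vectors $(x,\zeta)\in V$ and $(x',\zeta')\in V'$. Define
$$M:\ x=x'=0,\ \ \zeta=\zeta'\neq0;\qquad\qquad N:\ \zeta=\zeta'=0,\ \ x,x'\text{ a basis of }L.$$

Any representation near $N$ can be brought to this shape by small isometries, and $x,x'$ is then still a basis of $L$. If it is isomorphic to $M$, then $\zeta$ and $\zeta'$ are non-zero and proportional. Isotropy gives $\zeta(x)=\zeta'(x')=0$, so $\zeta$ vanishes on a basis. This is impossible, and therefore $M\not\dege N$.

For the triple sums we have $\dim L=6$, and $N^3$ is given by maps $x,x':\CC^3\to L$ with complementary images. Choose skew-symmetric $3\times3$ matrices $B,B'$ with no common non-zero kernel vector. Define $\zeta:\CC^3\to L^*$ by $\zeta^{T}x=B$ and $\zeta^{T}x'=B'$. Then $\zeta$ is injective, and the maps $(x,t\zeta)$ and $(x',t\zeta)$ have isotropic images.

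Let $t\neq0$. Since $\zeta$ is injective and $\zeta^Tx$ is skew-symmetric, there is a skew-symmetric map $C:L^*\to L$ with $tC\zeta=-x$. The isometry $(y,\eta)\mapsto(y+C\eta,\eta)$ of $V$ fixes $L$ and moves $(x,t\zeta)$ to $(0,t\zeta)$. The same applies to $V'$. So this representation is isomorphic to $M^3$, and letting $t\to0$ gives $M^3\dege N^3$.

By Theorem~\ref{Thm:Finite}(1), $M\degg N$ and the pair is even. Theorem~\ref{Thm:Directed} now forces $h(A)=2$. The smallest odd $k$ with $M^k\dege N^k$ is $3=2h(A)-1$.

\end{document}
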